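\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\SL{\mathrm{SL}}
\def\ve{\varepsilon}
\def\la{\lambda}
\def\om{\omega}
\def\ka{\kappa}
\def\vp{\varphi}
\def\aa{\overline a}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title[Simplices are universal for counting integer points]
{Simplices are universal for counting integer points in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $d\ge2$, and let $P\subset\R^d$ be a rational polytope with any number of vertices. We prove that the numbers of integer points in the translates $P+tw$, $0\le t<N$, coincide up to an additive constant with consecutive values of the Ehrhart function of a simplex of the same dimension. The simplex comes from a coin problem with $d+1$ coins, and is found in time polynomial in $\log N$ and the size of $P$ and~$w$. We deduce that, in the same sense, every short generating function of index $s$ with integer coefficients is a single fraction of index $s+2$. In particular, every finite sequence of integers occurs, up to an additive constant, in the Ehrhart function of a triangle. This disproves a conjecture of Nguyen and Pak.
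\end{abstract}

\maketitle

\section{Introduction}

Barvinok's algorithm counts the integer points of a rational polytope of fixed dimension by writing the answer as a sum of polynomially many simple terms. When the polytope moves, these terms become floor functions of the parameter. When the counts are collected in a series, they become a \emph{short generating function}.

The oldest instance of this theory is the coin problem, where the polytope is a simplex and the generating function is a single fraction. It looks like a very special instance. A simplex has $d+1$ vertices, while a general polytope has arbitrarily many, and each can add its own fluctuations to the count.

We show that the special instance contains the general one. On any prescribed interval, and up to an additive constant, the counting functions just described are coin counting functions with boundedly many coins. The conversion takes polynomial time, and for translated polytopes it preserves the dimension.

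\subsection{Translation of polytopes}
Write $|P|$ for the number of integer points in~$P$. For \emph{coins} $\aa=(a_1,\dots,a_n)\in\Z_+^n$, the \emph{denumerant} is
$$
f_{\aa}(t)\,:=\,\#\{x\in\N^n\,:\,a_1x_1+\dots+a_nx_n=t\}\,=\,[X^t]\,\prod_{j=1}^n\frac1{1-X^{a_j}}\,.
$$
When $\gcd(\aa)=1$, a unimodular change of coordinates shows that $f_{\aa}(t)$ is the Ehrhart function $|t\Delta|$ of a rational simplex $\Delta\subset\R^{n-1}$. Our main result is the following.

\begin{thm}\label{t:main}
Fix $d\ge2$. Given rational polytopes $P_1,\dots,P_r\subset\R^d$, vectors $w_1,\dots,w_r\in\Q^d$, signs $\epsilon_1,\dots,\epsilon_r\in\{\pm1\}$ and $N\in\Z_+$, one can compute in polynomial time $d+1$ coins $\aa$ with $\gcd(\aa)=1$, and $K,M\in\N$, such that
$$
f_{\aa}(M+t)\;=\;K+\sum_{i=1}^r\epsilon_i\,|P_i+tw_i|\qquad\text{for every}\quad 0\le t<N.
$$
One can also compute a rational simplex $\Delta\subset\R^d$ and $w\in\Q^d$ such that these values equal both $|(M+t)\Delta|$ and $|M\Delta+tw|$.
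\end{thm}

All numbers are written in binary, so the interval may be exponentially long. Neither $r$ nor the number of vertices of the $P_i$ is bounded. The theorem fails for $d=1$, and the constant $K$ cannot be omitted (see~\S\ref{ss:needed}).

The proof rests on the fact that one line can look different at different scales. We choose a slope which imitates, in a sequence of lattice bases, all the pieces of all the~$P_i$. We then arrange that the contributions of these scales add up exactly, with a remainder that is linear in $t$ and can be cancelled.

\subsection{Fluctuations of Ehrhart functions}
By a \emph{step polynomial of degree at most $n$} we mean an expression
\begin{equation}\label{eq:step}
p(t)\;=\;\sum_{i=1}^r\gamma_i\prod_{j=1}^n\binom{\fl{\alpha_{ij}t+\beta_{ij}}}{k_{ij}},
\end{equation}
where $\gamma_i\in\Z$, $\alpha_{ij},\beta_{ij}\in\Q$, $k_{ij}\in\N$ and $k_{i1}+\dots+k_{in}\le n$. The case $k_{ij}=1$ gives sums of products of floor functions. For this case, Nguyen and Pak \cite[Thm.~1.5]{NP1} realized $K+p(t)$ on an interval by the Ehrhart function of a polytope of dimension $O(n+\log r)$ with at most $r4^{n+1}$ vertices. We remove the dependence on $r$ from both bounds.

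\begin{thm}\label{t:step}
Fix $n\ge1$. Given a step polynomial $p$ of degree at most $n$ and $N\in\Z_+$, one can compute in polynomial time $n+2$ coins $\aa$ with $\gcd(\aa)=1$, and $K,M\in\N$, such that
$$
f_{\aa}(M+t)\,=\,K+p(t)\qquad\text{for every}\quad0\le t<N.
$$
\end{thm}

Nguyen and Pak deduced from their theorem that any sequence of length $N$ can be realized in dimension $O(\log N)$, and conjectured that this bound is sharp \cite[Cor.~1.6 and~\S6.3]{NP1}. In fact a triangle is enough.

\begin{cor}\label{c:three}
Given $c_0,\dots,c_{N-1}\in\Z$, one can compute in polynomial time three coins $\aa$ with $\gcd(\aa)=1$, and $K,M\in\N$, such that $f_{\aa}(M+t)=K+c_t$ for every $0\le t<N$.
\end{cor}

\begin{proof}
For $0\le j,t<N$, the indicator of $t=j$ equals
\begin{equation}\label{eq:delta}
\fl{(t-j)/N}-\fl{(t-j-1)/N}.
\end{equation}
So $c_t$ is a step polynomial of degree at most one, and Theorem~\ref{t:step} applies.
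\end{proof}

\subsection{Expansions and short generating functions}
For expanded polytopes we need one additional coin.

\begin{thm}\label{t:ehr}
Fix $d\ge1$. Given a full-dimensional rational polytope $P\subset\R^d$ and $N\in\Z_+$, one can compute in polynomial time $d+2$ coins $\aa$ and $K,M\in\N$ such that $f_{\aa}(M+t)=K+|tP|$ for every $0\le t<N$.
\end{thm}

A \emph{short generating function of index at most $s$} is a sum
\begin{equation}\label{eq:gf}
G(X)\;=\;\sum_{i=1}^r\frac{\gamma_i\,X^{e_i}}{(1-X^{b_{i1}})\cdots(1-X^{b_{is_i}})}\,,\qquad s_i\le s,\quad e_i\in\Z,\quad b_{ij}\in\Z_+,
\end{equation}
expanded as a Laurent series at~$0$. We assume that $\gamma_i\in\Z$. Rational coefficients are covered after multiplying $G$ by their common denominator.

\begin{thm}\label{t:gf}
Fix $s\ge1$. Given $G$ as in~\eqref{eq:gf} and $N\in\Z_+$, one can compute in polynomial time coins $a_1,\dots,a_{s+2}$ and $K,M\in\N$ such that
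$$
K+[X^t]\,G(X)\;=\;[X^{M+t}]\,\frac1{(1-X^{a_1})\cdots(1-X^{a_{s+2}})}\qquad\text{for every}\quad0\le t<N.
$$
\end{thm}

Conversely, a denumerant with $n$ coins has a generating function of index~$n$. By Barvinok's algorithm it is also a step polynomial of polynomial size and degree at most $n-1$, for $t\ge1$ (Lemma~\ref{l:integral}). Thus, on intervals and up to additive constants, the following describe the same functions, with polynomial time conversions: polytopes of bounded dimension, step polynomials of bounded degree, short generating functions of bounded index, and boundedly many coins.

\subsection{Brief historical overview}
Denumerants go back to Cayley and Sylvester; see \cite{BR} for their relation to Ehrhart theory and Dedekind sums. Barvinok's algorithm \cite{B} was extended to parametric polytopes in \cite{BP} and to projections in~\cite{BW}. Verdoolaege and Woods \cite{VW} gave polynomial time conversions between piecewise step polynomials and short generating functions. The complexity of the latter is studied in~\cite{NP3}.

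Earlier constructions in the opposite direction pay for each new term. Classical aggregation turns a bounded integer program into one knapsack equation, but the number of coins grows with the number of inequalities; see~\cite{K}. Eisenbrand and H\"ahnle \cite{EH} encoded arithmetic progressions in the translates of a polygon with many edges. Nguyen and Pak \cite{NP1} add counting functions by placing polytopes over the vertices of a cube, which is the source of the term $\log r$ above. Other realization theorems prescribe the periods \cite{M} or the signs \cite{LTX} of Ehrhart coefficients, rather than the values.

We borrow three ideas. Nguyen and Pak \cite{NP2} stored a long list in a single continued fraction, and used alternating quantifiers to retrieve its entries. We have no quantifiers, so the unwanted terms must cancel. Splitting $\sum_x\fl{\theta x+\vp}$ into blocks according to the convergents of $\theta$ is the method of Ostrowski~\cite{O}. Finally, the perturbation in Lemma~\ref{l:base} is a version of the approximation of lattices by lattices with cyclic quotient, due to Paz and Schnorr~\cite{PS}; cf.~\cite{AG} for a related approximation in the Frobenius problem.

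\subsection{Notations}
Let $\N=\{0,1,\dots\}$ and $\Z_+=\{1,2,\dots\}$. We write $\{y\}$ for the fractional part of $y$, and $\|y\|$ for its distance to~$\Z$. The variable $t$ is always an integer. We write $F\simeq G$ if $F(t)-G(t)$ is constant for $0\le t<N$.

A rational number is \emph{short} if its bit length is polynomial in the input size. The constants implied by $O(\cdot)$ in the proofs are short and can be bounded in polynomial time. Consequently, a parameter which has to be ``large'' or ``small'' can be chosen short. We freely use polynomial time algorithms for Hermite normal forms, and for convex hulls and triangulations in fixed dimension; see e.g.~\cite{S}.

\section{Proof of Theorem~\ref{t:main}}

\subsection{General setup}
Let $m=d-1\ge1$, and let $p(t)=\sum_i\epsilon_i|P_i+tw_i|$. We first cut $p$ into sums of floor functions over $m$-simplices (\S\ref{ss:wedge}), and move these sums to a common base (\S\ref{ss:base}). We then merge them into a single sum (\S\S\ref{ss:cf}--\ref{ss:merge}), which we turn into a denumerant (\S\ref{ss:coins}).

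Two elementary facts are used throughout. First, if $y\in\frac1Q\Z$, then $y+\frac1{2Q}$ has the same floor as $y$ and is not an integer. A non-integer with a short denominator keeps its floor under all small perturbations. Second, Hermite's identity $\sum_{j=0}^{q-1}\fl{\vp+j/q}=\fl{q\vp}$ gives
\begin{equation}\label{eq:hermite}
\sum_{x=0}^{q\ell-1}\Bigl\lfloor\frac{ux}q+\vp\Bigr\rfloor\;=\;\ell\,\fl{q\vp}+C
\end{equation}
for all $q,\ell\in\Z_+$ and all integers $u$ coprime to $q$. Here $C$ does not depend on $\vp\in\R$.

\subsection{Wedge constructions}\label{ss:wedge}
A \emph{wedge sum} is a function
\begin{equation}\label{eq:wedge}
W(t)\;=\;\sum_{x\in S\cap\Z^m}\Bigl(\fl{\om t+\eta(x)-\rho\la(x)}-\fl{\om t+\eta(x)}\Bigr).
\end{equation}
Here $S\subset\R^m$ is a rational $m$-simplex with no integer points on its boundary, $\la$ is one of its barycentric coordinates, $\eta$ is a rational affine form, and $\om,\rho\in\Q$. We also require that no argument of a floor in \eqref{eq:wedge} is an integer, for any $t\in\Z$.

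\begin{lem}\label{l:wedge}
One can write $p(t)$ as a sum of wedge sums in polynomial time.
\end{lem}

\begin{proof}
Consider one term $\pm|P+tw|$ with $P\ne\varnothing$. After a unimodular change of coordinates, $w=(0,\dots,0,\om)$. Let $P$ be given by $Ay\le b$, where $A$ is integral and the entries of $b$ and $Aw$ lie in $\frac1Q\Z$. Add $\frac1{2Q}$ to all entries of~$b$. This preserves the counts $|P+tw|$ and makes $P$ full-dimensional. No integer point now lies on the boundary of any $P+tw$. This property and the counts survive a small translation of~$P$.

Write $P=\{(x,y):x\in P',\ v(x)\le y\le u(x)\}$, where $P'\subset\R^m$ is the projection of~$P$. Dissect $P'$ into polynomially many simplices $S$ on which $u$ and $v$ are affine. Translate $P$, together with the dissection, by $(\delta,\delta^2,\dots,\delta^m,0)$ with $\delta>0$ small. A facet of a simplex $S$ was contained in a hyperplane $c\cdot x=c_0$ with integer coefficients. Its right-hand side changes by a nonzero number of absolute value less than~$1$. So no $S$ has an integer point on its boundary, and
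$$
|P+tw|\;=\;\sum_S\ \sum_{x\in S\cap\Z^m}\Bigl(\fl{\om t+u(x)}-\fl{\om t+v(x)}\Bigr).
$$
For the negative sign, interchange $u$ and $v$.

On each $S$ write $u=v-\sum_{j=0}^m\rho_j\la_j$, where $\la_0,\dots,\la_m$ are the barycentric coordinates. Subtracting the terms $\rho_j\la_j$ from $v$ one at a time, we split the inner sum into $m+1$ sums of the form~\eqref{eq:wedge}. Finally, add $\frac1{2Q'}$ to each $\eta$, where $Q'$ is a common denominator of $\om$ and of the coefficients of $\eta$ and $\rho\la$. This changes no floor and makes all arguments non-integral.
\end{proof}

\subsection{A common base}\label{ss:base}
For $Z\in\Z_+$, let
$$
k(z)=Z-z_1-\dots-z_{m-1}\qquad\text{and}\qquad\Gamma=\{z\in\N^{m-1}:k(z)>0\}.
$$
When $m=1$, the set $\Gamma$ is a single point and $k=Z$. A \emph{standard sum over $\Gamma$} is a function $A(t)=\sum_{z\in\Gamma}A(t,z)$, where
\begin{equation}\label{eq:standard}
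A(t,z)\;=\sum_{\substack{Y\in\,\Z-\zeta(z)\\ 0<Y<k(z)L/(\ka+\mu)}}\Bigl(\fl{\xi(t,z)-\mu Y}-\fl{\xi(t,z)+\ka Y}\Bigr).
\end{equation}
Here $L\in\Z_+$, the numbers $\ka,\mu\in\Q$ satisfy $\ka+\mu>0$, and $\zeta,\xi$ are rational affine forms. Note that $\zeta$ does not depend on~$t$. We require that for all $z\in\Gamma$ and $t\in\Z$:
\begin{itemize}
\item[$(*)$] neither endpoint of the range of $Y$ belongs to $\Z-\zeta(z)$, and no argument of a floor in \eqref{eq:standard} is an integer.
\end{itemize}

\begin{lem}\label{l:base}
Given a list of wedge sums $W_i$, one can compute in polynomial time an integer $Z$ and standard sums $A_i\simeq W_i$, all over the same~$\Gamma$.
\end{lem}

\begin{proof}
Consider one wedge sum, and number the barycentric coordinates of $S$ so that $\la=\la_m$. Using the Hermite normal form, choose coordinates in $\Z^m$ such that $\la_j$ depends only on $x_1,\dots,x_j$ for $1\le j\le m$. Let $Z$ be a large multiple of the denominators of all coefficients of all $\la_j$. One short $Z$ serves for the whole list. Put
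$$
z_j\,=\,Z\la_j(x)+x_{j+1}\qquad(1\le j\le m-1).
$$
Since $x_{j+1}$ can be recovered from $z_j$ and $x_1,\dots,x_j$, the map $x\mapsto(x_1,z)$ is an affine bijection of~$\Z^m$.

Let $S_Z\subset\R^m$ be defined by $z\ge0$ and $0\le Z\la_m(x)\le k(z)$. After division by $Z$, these are the inequalities of $S$ with coefficients perturbed by $O(1/Z)$. For large $Z$, therefore, $S_Z$ is an $m$-simplex whose vertices are within $O(1/Z)$ of those of~$S$. It has the same integer points as $S$, and none of them is on its boundary.

In the coordinates $(x_1,z)$, the form $Z\la_m$ has integer coefficients. Its coefficient at $x_1$ is nonzero, since $S_Z$ is bounded. Call its absolute value $g$, and put $Y=Z\la_m(x)/g$. For fixed $z\in\Z^{m-1}$ and $x_1\in\Z$, the number $Y$ runs over $\Z-\zeta(z)$, for a rational affine form~$\zeta$, and $gY$ is an integer. The integer points of $S$ thus correspond to the pairs $(z,Y)$ with
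$$
z\in\Gamma,\qquad Y\in\Z-\zeta(z),\qquad0<gY<k(z).
$$
Moreover, $gY$ never equals $0$ or $k(z)$ when $z\in\Gamma$.

Define $\xi$ and $\ka$ by $\om t+\eta(x)=\xi(t,z)+\ka Y$. Take an integer $L>4|\rho|$, and define $\mu$ by $\ka+\mu=g(L+\rho/Z)>0$. Then
$$
\xi(t,z)-\mu Y\;=\;\om t+\eta(x)-\rho\la(x)-L\cdot gY,
$$
where $L\cdot gY$ is an integer independent of~$t$. Also,
$$
\Bigl|\,g\cdot\frac{k(z)L}{\ka+\mu}-k(z)\Bigr|\;=\;\frac{k(z)\,|\rho|}{ZL+\rho}\;\le\;\frac{|\rho|}{L-|\rho|}\;<\;\frac13\,.
$$
Since $gY$ is an integer different from $k(z)$, the range in \eqref{eq:standard} selects exactly the pairs above. Hence $(*)$ holds and $A\simeq W$.
\end{proof}

\subsection{The continued fraction construction}\label{ss:cf}
The next identity explains the shape of~\eqref{eq:standard}. It describes the integer points under a line in a different lattice basis.

\begin{lem}\label{l:identity}
Let $\left(\begin{smallmatrix}q&q'\\u&u'\end{smallmatrix}\right)\in\SL_2(\Z)$ with $q>0$. Put $\ka=q'/q$, let $\mu>-\ka$, and put $\theta=(u\mu+u')/(q\mu+q')$. Then
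\begin{equation}\label{eq:theta}
q\theta\,=\,u+\frac1{q(\ka+\mu)}\,.
\end{equation}
Furthermore, for $\ell\in\Z_+$ and $\vp\in\R$ we have
$$
\sum_{x=0}^{q\ell-1}\fl{\theta x+\vp}\;=\;C+\ell\,\fl{q\vp}\;+\sum_{\substack{Y\in\,\Z-q\vp\\0<Y<\ell/(\ka+\mu)}}\Bigl(\ell+\fl{q'\vp-\mu Y}-\fl{q'\vp+\ka Y}\Bigr),
$$
where $C$ does not depend on $\vp$.
\end{lem}

\begin{proof}
Equation \eqref{eq:theta} follows from $qu'-uq'=1$. By \eqref{eq:hermite}, it remains to show that the sum over $Y$ counts the points $(x,y)\in\Z^2$ with
$$
0\le x<q\ell,\qquad ux/q+\vp<y\le\theta x+\vp.
$$
Write $(x,y)=i(q,u)+j(q',u')$ with $i,j\in\Z$, so that $j=qy-ux$. Put $Y=j-q\vp$. Then $x/q=i+q'\vp+\ka Y$, and by \eqref{eq:theta} the conditions become
$$
Y>0,\qquad(\ka+\mu)Y\;\le\;i+q'\vp+\ka Y\;<\;\ell.
$$
For $Y\ge\ell/(\ka+\mu)$ there is no such~$i$. For smaller $Y>0$, the number of such $i$ is $\ce{\ell-q'\vp-\ka Y}-\ce{\mu Y-q'\vp}$, which is the summand above.
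\end{proof}

We now find one slope $\theta$ for which many pairs $(\ka,\mu)$ occur at once, at well separated scales.

\begin{lem}\label{l:slope}
Let $\ka_i,\mu_i\in\Q$ with $\ka_i+\mu_i>0$ for $1\le i\le n$, and let $\ve>0$ be rational. One can compute in polynomial time $\theta\in\Q$ and matrices $G_i=\left(\begin{smallmatrix}q_i&q_i'\\u_i&u_i'\end{smallmatrix}\right)\in\SL_2(\Z)$ with $q_i>0$, such that:
\begin{enumerate}
\item[(i)] $|q_i'/q_i-\ka_i|\le\ve$, and $\theta=(u_i\tilde\mu_i+u_i')/(q_i\tilde\mu_i+q_i')$ for some $\tilde\mu_i$ with $|\tilde\mu_i-\mu_i|\le\ve$;
\item[(ii)] $q_i+|q_i'|\le\ve q_j$ whenever $i<j$;
\item[(iii)] given any $y_i,y_i'\in\Q$, one can compute in polynomial time $\om\in\Q$ with $\|q_i\om-y_i\|\le\ve$ and $\|q_i'\om-y_i'\|\le\ve$ for all~$i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $R_i,C_i\in\SL_2(\Z)$ so that the first row of $R_i$ is a positive multiple of $(1,\ka_i)$, and the first column of $C_i$ is a positive multiple of $(\mu_i,1)^{\mathsf T}$. The upper left entry of $R_iC_i$ is then a positive integer. For a large integer $B$, define
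$$
T=\begin{pmatrix}B^2+1&B\\B&1\end{pmatrix},\qquad F_1=T,\qquad G_i=F_iR_i,\qquad F_{i+1}=G_iC_iT.
$$
These matrices lie in $\SL_2(\Z)$ and have short entries. The constants implied below do not depend on~$B$.

Let $(f_i,f_i')$ be the first row of~$F_i$. We claim that
\begin{equation}\label{eq:lacunary}
f_i\,\ge\,Bf_i'\,>\,0\qquad\text{and}\qquad f_{i+1}'\,\ge\,Bf_i/4.
\end{equation}
The first inequality is clear for $i=1$. If it holds for $i$, then the first row $(h,h')$ of $F_iR_iC_i$ satisfies $h\ge f_i/2$ and $h'=O(f_i)$. Hence $f_{i+1}'=Bh+h'\ge Bf_i/4$ and $f_{i+1}=Bf_{i+1}'+h\ge Bf_{i+1}'$, which proves the claim.

Since $(q_i,q_i')=(f_i,f_i')R_i$, we obtain
$$
q_i\ge f_i/2,\qquad q_i+|q_i'|=O(f_i),\qquad q_i'/q_i=\ka_i+O(1/B).
$$
Together with \eqref{eq:lacunary}, this gives (ii) and the first part of~(i).

Define $\theta$ by requiring $(1,\theta)^{\mathsf T}$ to be proportional to $G_n(\mu_n,1)^{\mathsf T}$. This is possible because $q_n\mu_n+q_n'>0$. We prove the second part of (i) by downward induction, using $G_{i+1}=G_iC_iTR_{i+1}$. Suppose that $|\tilde\mu_{i+1}-\mu_{i+1}|\le(\ka_{i+1}+\mu_{i+1})/2$. The vector $R_{i+1}(\tilde\mu_{i+1},1)^{\mathsf T}$ has entries $O(1)$, and its first entry is at least $(\ka_{i+1}+\mu_{i+1})/2$. So $T$ sends it to a positive multiple of $(1,O(1/B))^{\mathsf T}$. Then $C_i$ sends the result to a positive multiple of $(\mu_i+O(1/B),1)^{\mathsf T}$. Thus $\tilde\mu_i=\mu_i+O(1/B)$. The implied constant does not depend on $\tilde\mu_{i+1}$, so errors do not accumulate.

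For (iii), list $f_1',f_1,\dots,f_n',f_n$ as $h_1<\dots<h_{2n}$. Consecutive ratios are at least $B/4$ by~\eqref{eq:lacunary}. Given targets $v_j\in\Q$, start with $\om_0=0$. Let $\om_j$ be the unique number in $[\om_{j-1},\om_{j-1}+1/h_j)$ with $h_j\om_j\equiv v_j\pmod1$. Then $\om=\om_{2n}$ is short, and $\|h_j\om-v_j\|\le\sum_{l>j}h_j/h_l\le8/B$. Choose the targets for $(f_i,f_i')$ to be $(y_i,y_i')R_i^{-1}$. Multiplying by $R_i$ gives (iii).
\end{proof}

\subsection{Merging the sums}\label{ss:merge}

\begin{lem}\label{l:merge}
Given standard sums $A_1,\dots,A_n$ over the same $\Gamma$, one can compute in polynomial time $h\in\Z_+^m$, $J\in\N$, $\om\in\Q$ and rational affine forms $\eta,\eta'$ such that
\begin{equation}\label{eq:merged}
\sum_{i=1}^nA_i(t)\;\simeq\;\sum_{x\in\Omega}\Bigl(\fl{\om t+\eta(x)}-\fl{\om t+\eta'(x)}\Bigr),
\end{equation}
where $\Omega=\{x\in\N^m:h\cdot x\le J\}$.
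\end{lem}

\begin{proof}
Let $A_i$ have data $L_i,\ka_i,\mu_i,\zeta_i,\xi_i$. Apply Lemma~\ref{l:slope} with a small~$\ve$, and put $\tilde\ka_i=q_i'/q_i$. The constants implied below depend on the $A_i$, $n$, $Z$ and $N$, but not on $\ve$ or the matrices~$G_i$.

Apply part (iii) separately to each coefficient, with targets taken from $\zeta_i$ and~$\xi_i$. We get an affine form $\vp(t,z)$ such that, coefficientwise,
\begin{equation}\label{eq:phi}
q_i\vp=\zeta_i+I_i+O(\ve),\qquad q_i'\vp=\xi_i+I_i'+O(\ve),
\end{equation}
where $I_i,I_i'$ are affine forms in $(t,z)$ with integer coefficients. The same estimates hold for the values at $0\le t<N$ and $z\in\Gamma$. Let $\om$ and $\nu_i$ be the coefficients of $t$ in $\vp$ and $I_i$. As $\zeta_i$ does not involve $t$, we have $q_i\om=\nu_i+O(\ve)$. Put
$$
L=\sum_{i=1}^nq_iL_i,\qquad\nu=\sum_{i=1}^n\nu_iL_i,\qquad\text{so that}\quad L\om=\nu+O(\ve).
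$$

Fix $z\in\Gamma$ and write $k=k(z)$. Cut $\{0,\dots,kL-1\}$ into consecutive blocks of lengths $kq_iL_i$, in the order $i=n,n-1,\dots,1$. Block $i$ begins at $s_i=k\sum_{j>i}q_jL_j$. By \eqref{eq:theta}, the number $\theta s_i$ is an integer plus
$$
\delta_i\;=\;k\sum_{j>i}\frac{L_j}{q_j(\tilde\ka_j+\tilde\mu_j)}\,.
$$
By (ii), both $q_i\delta_i$ and $q_i'\delta_i$ are $O(\ve)$. So the values of $\vp+\delta_i$ satisfy \eqref{eq:phi} as well.

Up to a term independent of $t$, the sum of $\fl{\theta x+\vp}$ over block $i$ is
$$
\sum_{x=0}^{kq_iL_i-1}\fl{\theta x+\vp+\delta_i}.
$$
Evaluate it by Lemma~\ref{l:identity}, with the matrix $G_i$ and $\ell=kL_i$. We compare the result with $A_i(t,z)$. The numbers in $(*)$ have a short common denominator, so for small $\ve$ the following hold.
\begin{itemize}
\item We have $\fl{q_i(\vp+\delta_i)}=\fl{\zeta_i(z)}+I_i(t,z)\simeq\nu_it$.
\item The progression containing $Y$, and the endpoints of its range, differ from those in \eqref{eq:standard} by $O(\ve)$. So the terms of the two sums correspond bijectively, and their number does not depend on~$t$.
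\item In corresponding terms, the arguments of both floors differ by $I_i'(t,z)+O(\ve)$. So the differences of the two floors are equal.
\end{itemize}
Hence block $i$ contributes $kL_i\nu_it+A_i(t,z)$, up to a term independent of~$t$. Adding the blocks gives
\begin{equation}\label{eq:top}
\sum_{x=0}^{kL-1}\fl{\theta x+\vp(t,z)}\;\simeq\;k\nu t+\sum_{i=1}^nA_i(t,z).
\end{equation}
The linear term can be removed by a second sum. Indeed, \eqref{eq:hermite} and $L\om=\nu+O(\ve)$ give
\begin{equation}\label{eq:bottom}
\sum_{x=0}^{kL-1}\Bigl\lfloor\om t+\frac{x+1/2}{L}\Bigr\rfloor\;\simeq\;k\,\fl{L\om t+1/2}\;=\;k\nu t.
\end{equation}
Subtract \eqref{eq:bottom} from \eqref{eq:top}, and sum over $z\in\Gamma$. The pairs $(x,z)\in\N^m$ that occur are those with $x+L(z_1+\dots+z_{m-1})\le LZ-1$. This is~\eqref{eq:merged}.
\end{proof}

\subsection{Putting it all together}\label{ss:coins}
By Lemmas \ref{l:wedge}, \ref{l:base} and~\ref{l:merge}, the function $p(t)$ differs by a constant from the right-hand side of~\eqref{eq:merged}. It remains to realize that sum with $m+2=d+1$ coins.

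Let $Q$ be a common denominator of $\om$ and the coefficients of $\eta,\eta'$. Add $\frac1{2Q}$ to $\eta$ and $\eta'$. Every argument of a floor in \eqref{eq:merged} is now at distance at least $\frac1{2Q}$ from~$\Z$. Take an integer $R>2Q(N+J+1)$.

Write $\om=u/v$ in lowest terms, with $v>0$. Choose integers $u'$ and $0\le v'<v$ with $u'v-uv'=1$, and put
$$
(e,a)=R\,(u,v)+(u',v'),\qquad(e',b)=(R+1)(u,v)+(u',v').
$$
Then $eb-e'a=1$ and $a,b\ge R$. Both $e/a$ and $e'/b$ are within $1/R$ of~$\om$. The integer solutions of $ay_1+by_2=n$ are $(by-ne',\,ne-ay)$ with $y\in\Z$. Therefore
\begin{equation}\label{eq:two}
f_{(a,b)}(n)\;=\;\fl{ne/a}-\ce{ne'/b}+1\qquad\text{for all}\quad n\in\N.
\end{equation}

Note that $\gcd(e,a)=\gcd(e',b)=\gcd(a,b)=1$. By the Chinese remainder theorem, the residue of $n$ modulo $ab$ can be chosen so that $ne/a$ and $ne'/b$ are, modulo~$1$, within $1/R$ of any two given numbers. In this way choose residues of $M,c_1,\dots,c_m$ such that the coefficients of the affine forms
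$$
(M-c\cdot x)\,e/a\qquad\text{and}\qquad(M-c\cdot x)\,e'/b
$$
are, modulo $1$, within $1/R$ of those of $\eta$ and $\eta'$, respectively. Take an integer $H\ge abJ+ab+N$, and choose the representatives with
$$
0\le c_j-2Hh_j<ab,\qquad0\le M-(2J+1)H<ab.
$$
If $x\in\Omega$, then $c\cdot x\le2HJ+abJ\le M$. If $x\in\N^m\setminus\Omega$, then $c\cdot x\ge2H(J+1)>M+N$. So for $\aa=(a,b,c_1,\dots,c_m)$ and $0\le t<N$ we have
$$
f_{\aa}(M+t)\;=\;\sum_{x\in\Omega}f_{(a,b)}(M+t-c\cdot x).
$$
For $x\in\Omega$, the number $(M+t-c\cdot x)e/a$ is the sum of $\om t+\eta(x)$, an integer independent of $t$, and an error of size at most $(N+J+1)/R<\frac1{2Q}$. The same holds for $e'/b$ and~$\eta'$. By \eqref{eq:two} and \eqref{eq:merged}, we conclude that $f_{\aa}(M+t)\simeq p(t)$.

The constant $K=f_{\aa}(M)-p(0)$ is computed by Barvinok's algorithm~\cite{B}. It is nonnegative for large $H$, because $f_{\aa}(M)\ge M/(ab)-1$.

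Finally, consider the $d$-simplex
$$
\Delta=\bigl\{(x,y)\in\R^m\times\R\,:\,x\ge0,\ \ (1-c\cdot x)\,e'/b\le y\le(1-c\cdot x)\,e/a\bigr\}.
$$
By \eqref{eq:two} we have $|n\Delta|=f_{\aa}(n)$ for $n\in\N$. Replacing $te/a$ and $te'/b$ by $\om t$ in the computation above changes no floor or ceiling. Hence $|(M+t)\Delta|=|M\Delta+tw|$ for $w=(0,\dots,0,\om)$ and $0\le t<N$. \qed

\section{Proof of Theorem~\ref{t:step}}\label{s:step}

Let $y(t)=\fl{\alpha t+\beta}$ be one of the floors in~\eqref{eq:step}. Choose a polynomially bounded $h$ with $|y(t)|<2^h$ for $0\le t<N$, and expand in binary:
$$
y(t)+2^h\;=\;\sum_{l=0}^h2^l\,b_l(t),\qquad b_l(t)\in\{0,1\}.
$$
Put $x=(\alpha t+\beta+2^h)/2^{l+1}$. Then $b_l(t)=1$ if and only if $\{x\}\ge1/2$. If $Q$ is a common denominator of the coefficients of $x$, then $b_l(t)$ is the number of integers in the interval $[x-1+\frac1{2Q},\,x-\frac12]$. Thus every digit has the form
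\begin{equation}\label{eq:digit}
b_l(t)\,=\,|I+tw|,
\end{equation}
where $I\subset\R$ is a rational interval and $w\in\Q$.

Substitute these expansions into a product of binomial coefficients in~\eqref{eq:step}, and regard the digits as independent $0/1$ variables. The result is a polynomial of degree at most $n$ which takes integer values on the Boolean cube. By M\"obius inversion, its multilinear form has integer coefficients. Since $n$ is fixed, these can be computed in polynomial time.

Consequently, for $0\le t<N$, the function $p(t)$ is a sum of polynomially many terms, each a nonzero integer $\gamma$ times a product of at most $n$ digits. By \eqref{eq:digit}, such a term equals
$$
\pm\,\Bigl|\,I_1\times\dots\times I_n\times[1,|\gamma|]\;+\;t\,(w_1,\dots,w_n,0)\,\Bigr|,
$$
where we take $I_j=\{0\}$ and $w_j=0$ for the missing factors. Now apply Theorem~\ref{t:main} with $d=n+1$. \qed

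\section{Applications}

\subsection{Proof of Theorem~\ref{t:ehr}}
The usual step polynomial formula for $|tP|$ has rational coefficients, while Theorem~\ref{t:step} needs integers. We first remove the denominators.

\begin{lem}\label{l:integral}
Fix $d\ge1$. Given a full-dimensional rational polytope $P\subset\R^d$, one can compute in polynomial time a step polynomial \eqref{eq:step} of degree at most $d$ which equals $|tP|$ for all $t\ge1$.
\end{lem}

\begin{proof}
We use the parametric form of Barvinok's theorem \cite[Thm.~4.4]{BP}. It computes in polynomial time signs $\epsilon_i$, bases $u_{i1},\dots,u_{id}$ of $\Z^d$, and $\alpha_{ij}\in\Q$, such that for all $t\ge1$
$$
\sum_{x\in tP\cap\Z^d}X^x\;=\;\sum_i\epsilon_i\prod_{j=1}^d\frac{X^{y_{ij}u_{ij}}}{1-X^{u_{ij}}}\,,\qquad y_{ij}=\ce{\alpha_{ij}t},\quad X=(X_1,\dots,X_d).
$$
Substitute $X_l=1+\sigma^l\tau$, where $\sigma$ and $\tau$ are indeterminates. Then $X^{u_{ij}}=1+\tau g_{ij}$ with $g_{ij}\in\Z[\sigma][[\tau]]$. The constant term of $g_{ij}$ in $\tau$ is $\pi_{ij}=\sum_l(u_{ij})_l\,\sigma^l$. This is a primitive polynomial, because $u_{ij}$ is a primitive vector. The $(i,j)$ factor above becomes
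$$
-\sum_{k\ge0}\binom{y_{ij}}k\,(\tau g_{ij})^{k-1}.
$$
Take constant terms in $\tau$ on both sides, and multiply by $\Pi=\prod_{i,j}\pi_{ij}^{\,d+1}$. We obtain
$$
\Pi(\sigma)\,|tP|\;=\;\sum_i\ \sum_{k_1+\dots+k_d\le d}c_{i,k}(\sigma)\prod_{j=1}^d\binom{y_{ij}}{k_j},
$$
with polynomials $c_{i,k}\in\Z[\sigma]$ that do not depend on $t$ and are computable in polynomial time.

By Gauss's lemma, $\Pi$ is primitive. So the Euclidean algorithm gives an integer combination of its coefficients which equals~$1$. Applying the same combination to the coefficients on both sides expresses $|tP|$ as an integer combination of the products of binomials. Finally, $\ce{y}=-\fl{-y}$ and $\binom{-y}k=(-1)^k\binom{y+k-1}k$ bring this to the form~\eqref{eq:step}.
\end{proof}

To prove Theorem~\ref{t:ehr}, take the step polynomial of Lemma~\ref{l:integral}. Correct its value at $t=0$, if necessary, by a multiple of~\eqref{eq:delta}. Then apply Theorem~\ref{t:step}. \qed

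\subsection{Proof of Theorem~\ref{t:gf}}
By Theorem~\ref{t:step}, it suffices to write the coefficients of one fraction $X^e/\prod_{j=1}^{n}(1-X^{b_j})$, $n\le s$, as a step polynomial of degree at most $s$ on $[0,N)$. The case $n=0$ is covered by~\eqref{eq:delta}, so let $n\ge1$.

Put $g=\gcd(b_1,\dots,b_n)$. The coefficient of $X^t$ is $1$ for $t=e$. On the progression $E=\{e+g,e+2g,\dots\}$ it equals $|\tfrac{t-e}g\Delta|$, for a full-dimensional rational simplex $\Delta\subset\R^{n-1}$. Elsewhere it is zero. By Lemma~\ref{l:integral}, the values on $E$ are given by a step polynomial of degree at most $n-1$ (by the constant $1$ if $n=1$).

It remains to write the indicator of $E\cap[0,N)$ as a step polynomial of degree at most one. Suppose this set is nonempty, let $t_0$ be its least element, and put
$$
y=(t-t_0)\Bigl(\frac1g+\frac1{4gN}\Bigr).
$$
If $t\not\equiv t_0\pmod g$, then $\|y\|\ge\frac3{4g}$. If $t\equiv t_0\pmod g$, then $\{y\}<\frac1{4g}$ for $t\ge t_0$, and $\{y\}>\frac34$ for $t<t_0$. So the indicator equals $\fl{y}-\fl{y-\frac1{2g}}$. \qed

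\subsection{Three coins and Boolean circuits}
The planar case of Theorem~\ref{t:main} shows that three coins can reproduce the distribution of values of any circuit.

\begin{cor}\label{c:circuit}
Given a Boolean circuit computing $C:\{0,1\}^n\to\N$, one can compute in polynomial time three coins $\aa$ and $B,K,M,N\in\N$ such that
$$
\#\{0\le t<N\,:\,f_{\aa}(M+t)=K+By\}\;=\;\#\,C^{-1}(y)\qquad\text{for every}\quad y\in\N.
$$
\end{cor}

\begin{proof}
Assume that the circuit has $g$ gates, all of type NAND. Let the binary digits of $t<N=2^{n+g}$ assign values to the inputs and gates. For a gate with inputs $x_1,x_2$ and output $1-z$, consider the standard penalty
$$
x_1x_2-2x_1z-2x_2z+3z\ \in\ \{0,1,3\},
$$
which vanishes exactly when $z=x_1x_2$. Let $E(t)$ be the sum of all penalties, let $y(t)$ be the number on the output wires, and let $B=3g+1$. Then $E(t)+By(t)=By$ if and only if $t$ encodes a correct computation with output~$y$.

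Up to a constant, $E(t)+By(t)$ is a signed sum of $O(g)$ products of two digits and of integer multiples of single digits. By \eqref{eq:digit}, each of these counts the integer points in a translated rectangle. Apply Theorem~\ref{t:main} with $d=2$. The constant we dropped is absorbed in $K$, which can be made as large as needed (see~\S\ref{ss:coins}).
\end{proof}

For example, given three coins and an interval, it is $\#\mathsf P$-complete to count the amounts in the interval with exactly $k$ representations. It is $\Pi_2^{\mathsf P}$-complete to decide whether every term of a given finite arithmetic progression is a value of $f_{\aa}$ on the interval. Hardness follows from the corresponding problems for circuits, and membership follows from Barvinok's algorithm.

\section{Final remarks and open problems}

\subsection{}\label{ss:needed}
Three coins are necessary in Corollary~\ref{c:three}. For coprime $a,b$, formula \eqref{eq:two} gives $f_{(a,b)}(n)-f_{(a,b)}(n+1)<2$. If $\gcd(a,b)>1$, then two consecutive values cannot both be positive. So the sequence $(4,2,0)$ is not realized by two coins, and Theorem~\ref{t:main} fails for $d=1$.

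The constant $K$ is necessary too, by a standard parity argument. Let $P\subset\R^d$ be any polytope, and let $S$ be the set of $t\in[0,N)$ with $|(M+t)P|>0$. If $S$ has more than $2^{d+1}$ elements, then the cone over $P$ contains two integer points, at different heights in $M+S$, which are congruent modulo~$2$. Their midpoint shows that $S$ contains a three-term arithmetic progression. Now prescribe $S$ to be the set of numbers with only ternary digits $0$ and~$1$, which contains no such progression. It follows that dimension $\Omega(\log N)$ is needed when $K=0$. So the logarithmic lower bound predicted in \cite{NP1} is correct without the additive constant, and false with it.

\subsection{}
Theorem~\ref{t:main} also covers translations in several directions $w_0,\dots,w_{k-1}$, with no extra coins. Relax $P$ as in Lemma~\ref{l:wedge}, using one denominator $Q$ for all the~$w_j$. Take a large multiple $B$ of their denominators, and put $w=\sum_jB^{-j}w_j$. For $t=\sum_jt_jB^j$ with $0\le t_j<N$, the vector $tw-\sum_jt_jw_j$ is within $O(1/B)$ of~$\Z^d$. Hence $|P+tw|=|P+\sum_jt_jw_j|$. In particular, the counts for all translates of $P$ by a grid $\frac1N\Z^d$ can be read off one denumerant with $d+1$ coins.

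\subsection{}
Apart from the case of three coins, we have not proved that the numbers of coins in our theorems are the smallest possible. By Corollary~\ref{c:three}, three coins always suffice if their bit length may be polynomial in~$N$. The question is therefore about bit length polynomial in $\log N$. We expect that each additional coin adds power.

\begin{conj}
For every $d\ge3$, Theorem~\ref{t:main} becomes false if $d+1$ coins are replaced by $d$ coins, even if we ask only that $\aa$, $K$ and $M$ have polynomial bit length.
\end{conj}

We also do not know whether Theorem~\ref{t:gf} holds without clearing denominators, when the $\gamma_i$ are rational and the coefficients of $G$ happen to be integers.

\begin{thebibliography}{NP3}

\bibitem[AG]{AG} I.~Aliev and P.~M.~Gruber, An optimal lower bound for the Frobenius problem, \emph{J.~Number Theory} \textbf{123} (2007), 71--79.

\bibitem[B]{B} A.~Barvinok, A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed, \emph{Math. Oper. Res.} \textbf{19} (1994), 769--779.

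\bibitem[BP]{BP} A.~Barvinok and J.~E.~Pommersheim, An algorithmic theory of lattice points in polyhedra, in \emph{New Perspectives in Algebraic Combinatorics}, Cambridge Univ. Press, 1999, 91--147.

\bibitem[BW]{BW} A.~Barvinok and K.~Woods, Short rational generating functions for lattice point problems, \emph{J.~Amer. Math. Soc.} \textbf{16} (2003), 957--979.

\bibitem[BR]{BR} M.~Beck and S.~Robins, \emph{Computing the Continuous Discretely}, second ed., Springer, 2015.

\bibitem[EH]{EH} F.~Eisenbrand and N.~H\"ahnle, Minimizing the number of lattice points in a translated polygon, in \emph{Proc. SODA} (2013); arXiv:1207.0979.

\bibitem[K]{K} R.~Kannan, Polynomial-time aggregation of integer programming problems, \emph{J.~ACM} \textbf{30} (1983), 133--145.

\bibitem[LTX]{LTX} F.~Liu, S.~Tao and G.~Xin, Explicit construction of polytopes whose Ehrhart polynomials realize any given sign pattern, arXiv:2605.23544.

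\bibitem[M]{M} T.~B.~McAllister, Rational polytopes with Ehrhart coefficients of arbitrary period, arXiv:2002.03257.

\bibitem[NP1]{NP1} D.~Nguyen and I.~Pak, On the number of integer points in translated and expanded polyhedra, arXiv:1805.03685.

\bibitem[NP2]{NP2} D.~Nguyen and I.~Pak, Short Presburger arithmetic is hard, in \emph{Proc. FOCS} (2017).

\bibitem[NP3]{NP3} D.~Nguyen and I.~Pak, Complexity of short generating functions, \emph{Forum Math. Sigma} \textbf{6} (2018); arXiv:1702.08660.

\bibitem[O]{O} A.~Ostrowski, Bemerkungen zur Theorie der Diophantischen Approximationen, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{1} (1922), 77--98.

\bibitem[PS]{PS} A.~Paz and C.~P.~Schnorr, Approximating integer lattices by lattices with cyclic factor groups, in \emph{Proc. ICALP} (1987), 386--393.

\bibitem[S]{S} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

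\bibitem[VW]{VW} S.~Verdoolaege and K.~Woods, Counting with rational generating functions, \emph{J.~Symbolic Comput.} \textbf{43} (2008), 75--91.

\end{thebibliography}

\end{document}
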